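\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.0in,9.0in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\Delta x}
\newcommand{\Dt}{\Delta t}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short convergence proof for projective integration of a kinetic
equation in the diffusion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the error estimate of Lafitte and
Samaey for the projective forward Euler method, applied to a linear kinetic
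equation in diffusive scaling. Stability is obtained from a single
eigenvector, without computing the rest of the spectrum. The stiff part of
the local error is a single explicit term, which the next inner step damps.
No expansion in powers of the mean free path is needed. The error constant is
independent of the mean free path, the mesh and the number of velocities.
\end{abstract}

\section{Introduction}

Neutrons in a reactor and photons in an opaque medium collide many times
before they cross a macroscopic distance. A basic model for this situation is
\begin{equation}\label{e:kin}
  \partial_t f_\eps+\frac{v}{\eps}\,\partial_x f_\eps
  =\frac{\rho_\eps-f_\eps}{\eps^2},\qquad \rho_\eps=\av{f_\eps},
\end{equation}
where $\av{\cdot}$ is the average over the velocity $v$ and $\eps$ is the
scaled mean free path. As $\eps\to0$, the density $\rho_\eps$ approaches a
solution of $\partial_t\rho=\av{v^2}\partial_x^2\rho$, while a standard
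explicit method needs time steps of order $\eps^2$.

Asymptotic-preserving schemes \cite{Jin} remove this restriction. They have
been built from parity decompositions \cite{JPT} and from micro-macro
decompositions \cite{LeMi}; a scheme of the second kind was analyzed by energy
estimates in \cite{LiMi}. Lafitte and Samaey \cite{LS} proposed to use the
projective integration method of Gear and Kevrekidis \cite{GK} instead. Here,
$K+1$ forward Euler steps of size $\eps^2$ are followed by a linear
extrapolation over the rest of a large step $\Dt$. Their main result
\cite[Theorem~5.4]{LS} concerns $K\ge3$ and $\Dt=\dx^2/(4\av{v^2})$. If
$\partial_t^2f_\eps$ and $\partial_x^kf_\eps$, $1\le k\le K+1$, are bounded
uniformly in $\eps$, it states that
\begin{equation}\label{e:LS}
  \|\rho_\eps(t^N)-\rho^N\|_2
  =T\left(O(\Dt)+O\Big(\frac{\eps^4}{\Dt}\Big)+O(\eps^2)\right),
  \qquad t^N=N\Dt\le T.
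\end{equation}

The argument in \cite{LS} locates all the eigenvalues of the inner scheme,
using its characteristic polynomial, an analogue of Jensen's theorem and a
perturbation expansion. It compares them with the limiting stability regions
of \cite{GK}. The local error in the density is then estimated by combining a
Hilbert expansion of $f_\eps$ with an expansion of the powers of the inner
scheme. Spectral analyses of this kind were later carried out for
higher-order methods \cite{LLS} and for degenerate parabolic systems
\cite{Tenna}. Convergence for slow-fast ordinary differential equations is
proved in \cite{MG}. We know of no other proof of \eqref{e:LS}.

Our aim is to prove \eqref{e:LS} from two observations. First, the
intermediate value theorem provides the slow eigenvector of each Fourier
mode, and Pythagoras' theorem shows that the inner scheme strongly contracts
an invariant complement. This bounds the \emph{powers} of the scheme
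uniformly, which a global error estimate requires and which, for non-normal
matrices, the eigenvalues alone do not give. Second, the only stiff term in
the local error is the spatial residual of the first inner step. It becomes
small after one more inner step, so it does not accumulate.

Several ingredients have classical origins. The form of the eigenvectors and
the scalar equation for the eigenvalues appear in
\cite[Proposition~4.1]{LS}. Together with the bilinear orthogonality used
below, they are familiar from transport theory \cite{Case}. The separation of
fluid modes from a damped complement is in the spirit of \cite{EP}. The use
of damping of local errors is standard in the study of order reduction
\cite{HV}, and \eqref{e:mixed} is a variant of Kato's inequality for
dissipative operators \cite{Kato}. Everything we use is proved here.

Sections \ref{sec:model} and \ref{sec:scheme} fix the model and the scheme.
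Section \ref{sec:stab} proves stability. Section \ref{sec:cons} treats
consistency and leads to the convergence theorem, and section \ref{sec:concl}
concludes.

\section{Model problem}\label{sec:model}

As in \cite{LS}, $f_\eps$ is a smooth real solution of \eqref{e:kin} for
$0\le t\le T$, $x\in\T=\mathbb{R}/\mathbb{Z}$ and
\[
  v\in V=\{\pm v_1,\dots,\pm v_p\},\qquad v_j=\frac{2j-1}{2p},\qquad
  \av{y}=\frac1{2p}\sum_{v\in V}y(v).
\]
The diffusion coefficient $d_p=\av{v^2}=(4p^2-1)/(12p^2)$ satisfies
\begin{equation}\label{e:vel}
  d_p\ge\tfrac14,\qquad v^2\le 3d_p\le1\quad\text{for all }v\in V.
\end{equation}
We give $\C^V$ the norm $\|y\|=\av{|y|^2}^{1/2}$. Then $Py=\av{y}$ is the
orthogonal projection onto the constants. For functions on $\T\times V$, we
write $\|w\|_{L^2}^2=\int_\T\|w(x)\|^2\,dx$, with inner product
$(\cdot,\cdot)$. The solution enters the estimates only through
\[
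  B=\sup_{[0,T]\times\T\times V}
  \max\big(|\partial_t^2f_\eps|,\,|\partial_x^4f_\eps|\big).
\]

\section{Numerical scheme}\label{sec:scheme}

\subsection{Finite volume formulation}

On the mesh $x_i=i\dx$, $1\le i\le N_x=1/\dx$, put
\[
  \|w\|_2^2=\dx\sum_i\|w(x_i)\|^2,\qquad
  Dw(x)=\frac{w(x+\dx)-w(x-\dx)}{2\dx}.
\]
With centered fluxes, a forward Euler step of size $\delta t=\eps^2$ for
\eqref{e:kin} is the operator
\[
  S=P-\eps vD.
\]
We let $D$ and $S$ act both on mesh functions and on functions of $x\in\T$;
they commute with restriction to the mesh.

\subsection{Projective integration}

Starting from $f^0=f_\eps(0)$ on the mesh, the projective forward Euler method
computes
\[
  f^{N+1}=S^{K+1}f^N+\big(\Dt-(K+1)\eps^2\big)
  \frac{S^{K+1}f^N-S^Kf^N}{\eps^2},\qquad \rho^N=\av{f^N}.
\]
Thus $f^{N+1}=Gf^N$, where
\begin{equation}\label{e:G}
  G=MS^{K+1}-(M-1)S^K,\qquad M=\frac{\Dt}{\eps^2}-K.
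\end{equation}
We assume that
\begin{equation}\label{e:cfl}
  K\ge3,\qquad (K+1)\eps^2\le\Dt\le\frac{\dx^2}{4d_p}.
\end{equation}
In particular, $M\ge1$ and $\eps^2\le\Dt\le\dx^2$. The lower bound on $\Dt$
says that the inner steps fit inside the outer step. It is implicit in
\cite{LS}, where the extrapolation goes forward in time, and \eqref{e:LS} is
false if it is simply omitted (Remark \ref{r:fit}).

\section{Stability analysis}\label{sec:stab}

\subsection{Notations}

On a Fourier mode $y\,e^{\ii\xi x}$, with $y\in\C^V$ and
$\xi\in2\pi\mathbb{Z}$, the operator $S$ acts as the matrix
\[
  A=P-\ii av,\qquad a=\eps\,\frac{\sin(\xi\dx)}{\dx}.
\]
Put $\beta=2|a|\sqrt{d_p}$. Then $(K+M)\beta^2\le4d_p\Dt/\dx^2\le1$ and
$K+M\ge4$, so
\begin{equation}\label{e:beta}
  \beta\le\tfrac12,\qquad M\beta^2\le1.
\end{equation}

\subsection{Forward Euler scheme}

\begin{prop}\label{p:split}
If $\beta\le1/2$, there are a vector $\phi\in\C^V$ and an $A$-invariant
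subspace $Z$ such that
\begin{itemize}
\item[\emph{(P1)}] $A\phi=\lambda\phi$ for some $\lambda\in[1-\beta^2,1]$;
\item[\emph{(P2)}] $\|Az\|\le\beta\|z\|$ for all $z\in Z$;
\item[\emph{(P3)}] every $y\in\C^V$ can be written as $y=c\phi+z$, with
  $z\in Z$ and $\|c\phi\|+\|z\|\le9\|y\|$.
\end{itemize}
\end{prop}

\begin{proof}
For $\lambda\in[1/2,1]$, the right-hand side of
\begin{equation}\label{e:disp}
  1-\lambda=\Big\langle\frac{a^2v^2}{\lambda^2+a^2v^2}\Big\rangle
\end{equation}
lies between $0$ and $4a^2d_p=\beta^2\le1/4$. By the intermediate value
theorem, \eqref{e:disp} has a solution $\lambda\in[1-\beta^2,1]$. Put
\[
  \phi=\frac{\lambda}{\lambda+\ii av},\qquad\text{so that}\qquad
  1-\phi=\frac{a^2v^2+\ii\lambda av}{\lambda^2+a^2v^2}.
\]
The real part of $1-\phi$ equals $|1-\phi|^2$, and its imaginary part is odd
in $v$. Hence \eqref{e:disp} gives
\begin{equation}\label{e:phi}
  \av{\phi}=\lambda\ge\tfrac34,\qquad
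  \|1-\phi\|=\sqrt{1-\lambda}\le\tfrac12.
\end{equation}
Therefore $A\phi=\lambda-\ii av\phi=\lambda\phi$, which is (P1).

Let $Z=\{z:\av{\phi z}=0\}$, with no complex conjugation. This subspace is
invariant, because $\av{\phi\,Az}=\av{z\,A\phi}=\lambda\av{\phi z}$. Every
$z\in Z$ satisfies $|\av{z}|=|\av{(1-\phi)z}|\le\frac12\|z\|$. We apply this
to $Az\in Z$, and use $a^2v^2\le\frac34\beta^2$, from \eqref{e:vel}:
\[
  \|Az\|^2=|\av{Az}|^2+\|(I-P)(avz)\|^2
  \le\tfrac14\|Az\|^2+\tfrac34\beta^2\|z\|^2 .
\]
This is (P2).

Finally, $\|\phi\|\le1$ and \eqref{e:phi} give
$|\av{\phi^2}|\ge\av{\phi}-\|\phi\|\,\|1-\phi\|\ge1/4$. For
$c=\av{\phi y}/\av{\phi^2}$ and $z=y-c\phi\in Z$, we get
$\|c\phi\|\le4\|y\|$ and $\|z\|\le5\|y\|$, which is (P3).
\end{proof}

\subsection{Projective integration}

\begin{prop}\label{p:stab}
Under \eqref{e:cfl}, $\|S^n\|_2\le9$ and $\|G^n\|_2\le9$ for all $n\ge0$.
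\end{prop}

\begin{proof}
By Parseval's identity, it suffices to consider one Fourier mode. The
operator $G$ multiplies $\phi$ by $\lambda^K(1-M(1-\lambda))$, which lies in
$[0,1]$ by (P1) and \eqref{e:beta}. It maps $Z$ into itself, with norm at most
$2M\beta^K\le2\beta^{K-2}\le1$ by (P2) and \eqref{e:beta}. So $S$ and $G$ have
norm at most $1$ on each of the invariant subspaces $\C\phi$ and $Z$, and
(P3) concludes the proof.
\end{proof}

\begin{rem}[Diffusion limit]
Let $\eps\to0$ with $K$, $\dx$ and $\Dt$ fixed. Then $\lambda\to1$,
$\phi\to1$, $c\to\av{y}$, and the norm of $G$ on $Z$ tends to $0$. By
\eqref{e:disp}, $M(1-\lambda)\to d_p\Dt\sin^2(\xi\dx)/\dx^2$. Hence
$G\to(I+d_p\Dt\,D^2)P$, an explicit scheme for the diffusion equation. This
is the asymptotic-preserving property.
\end{rem}

\section{Consistency analysis}\label{sec:cons}

Let $E=D-\partial_x$. Equation \eqref{e:kin} is equivalent to
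\begin{equation}\label{e:res}
  (S-I)f_\eps=\eps^2\partial_tf_\eps-r,\qquad r=\eps vEf_\eps .
\end{equation}
The residual $r$ is of order $\eps\dx^2$, which is too large to be summed over
the time steps. We will show that applying $P$ or $S$ to it gains a factor
$\eps$. Two elementary inequalities are needed.

The first one is
\begin{equation}\label{e:E}
  \|Ew\|_2\le\dx^{m-1}\|\partial_x^mw\|_{L^2},\qquad m=2,3.
\end{equation}
Indeed, Taylor's formula gives
$|Ew(x_i)|\le\frac12\dx^{m-2}\int_{x_i-\dx}^{x_i+\dx}|\partial_x^mw|\,dx$;
apply the Cauchy--Schwarz inequality and sum over $i$ and $v$.

The second one is
\begin{equation}\label{e:mixed}
  \|\partial_x^2\partial_tf_\eps\|_{L^2}\le3B.
\end{equation}
Every smooth real solution $w$ of \eqref{e:kin} satisfies
$(\partial_tw,w)=-\eps^{-2}\|w-Pw\|_{L^2}^2\le0$. Take $w=\partial_xg$, where
$g=\partial_tf_\eps-\partial_x^2f_\eps$. Integration by parts gives
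$(\partial_tg,\partial_x^2g)\ge0$, so
\[
  \|\partial_x^2g\|_{L^2}\le\|\partial_tg+\partial_x^2g\|_{L^2}
  =\|\partial_t^2f_\eps-\partial_x^4f_\eps\|_{L^2}\le2B .
\]
Since $\partial_x^2\partial_tf_\eps=\partial_x^2g+\partial_x^4f_\eps$, this
proves \eqref{e:mixed}.

From now on, $w=O(\eta)$ means $\|w\|_2\le CB\eta$, with $C$ an absolute
constant.

\begin{prop}\label{p:local}
Under \eqref{e:cfl}, for $0\le t\le T-\Dt$,
\begin{equation}\label{e:local}
  f_\eps(t+\Dt)-Gf_\eps(t)=r(t)+O(K\Dt\,\dx^2),
\end{equation}
and both $Pr(t)$ and $Gr(t)$ are $O(\Dt\,\dx^2)$.
\end{prop}

\begin{proof}
Multiplying \eqref{e:kin} by $\eps^2v$ and averaging gives
$\av{vf_\eps}=-\eps\av{v^2\partial_xf_\eps}-\eps^2\av{v\partial_tf_\eps}$.
Hence
\begin{alignat*}{2}
  Pr&=-\eps^2E\av{v^2\partial_xf_\eps}-\eps^3E\av{v\partial_tf_\eps}
     &&=O(\eps^2\dx^2),\\
  Sr&=Pr-\eps^2v^2EDf_\eps&&=O(\eps^2\dx^2),\\
  (S-I)\partial_tf_\eps&=\eps^2\partial_t^2f_\eps-\eps vE\partial_tf_\eps
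     &&=O(\dx^2),
\end{alignat*}
where the last identity is the time derivative of \eqref{e:res}. For the
estimates, we used $\eps\le\dx$ and \eqref{e:E}, with $m=2$ and
\eqref{e:mixed} where $E$ acts on $\partial_tf_\eps$, and with $m=3$
elsewhere. Note that $|\partial_x^3Df_\eps|\le B$ by the mean value theorem.

Since $\eps^2\le M\eps^2\le\Dt$, the first line gives the claim for $Pr$. The
second gives the claim for $Gr=(MS^K-(M-1)S^{K-1})Sr$, by Proposition
\ref{p:stab}.

By the third line and Proposition \ref{p:stab},
$(S^k-I)\partial_tf_\eps=\sum_{j=0}^{k-1}S^j(S-I)\partial_tf_\eps=O(k\dx^2)$.
Applying $S^k$ to \eqref{e:res} thus yields, for $1\le k\le K$,
\begin{equation}\label{e:incr}
  S^k(S-I)f_\eps=\eps^2S^k\partial_tf_\eps-S^{k-1}Sr
  =\eps^2\big(\partial_tf_\eps+O(K\dx^2)\big).
\end{equation}
Now write \eqref{e:G} as a sum of increments,
\[
  G-I=(S-I)+\sum_{k=1}^{K-1}S^k(S-I)+MS^K(S-I).
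\]
The weights $1,\dots,1,M$ are positive and add up to $K+M=\Dt/\eps^2$. Using
\eqref{e:res} for the first increment and \eqref{e:incr} for the others, we
obtain
\[
  Gf_\eps=f_\eps+\Dt\,\partial_tf_\eps-r+O(K\Dt\,\dx^2).
\]
As $f_\eps(t+\Dt)=f_\eps(t)+\Dt\,\partial_tf_\eps(t)+O(\Dt^2)$ and
$\Dt\le\dx^2$, this is \eqref{e:local}.
\end{proof}

Stability and consistency now combine into the main result.

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that, under \eqref{e:cfl}, for all
$t^N=N\Dt\le T$,
\begin{equation}\label{e:main}
  \|\rho_\eps(t^N)-\rho^N\|_2\le CKB\,t^N\dx^2 .
\end{equation}
In particular, if $\Dt=\dx^2/(4d_p)$ and if $\partial_t^2f_\eps$ and
$\partial_x^4f_\eps$ are bounded uniformly in $\eps$, then \eqref{e:LS} holds.
\end{thm}

\begin{proof}
The error $e^n=f_\eps(t^n)-f^n$ satisfies $e^0=0$ and, by \eqref{e:local},
\[
  e^{n+1}=Ge^n+r(t^n)+O(K\Dt\,\dx^2).
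\]
The powers of $G$ are bounded and $Gr=O(\Dt\,\dx^2)$. So, for $N\ge1$,
\[
  e^N=\sum_{n=0}^{N-1}G^{N-1-n}\big(r(t^n)+O(K\Dt\,\dx^2)\big)
     =r(t^{N-1})+O(Kt^N\dx^2).
\]
Applying $P$ and using $Pr=O(\Dt\,\dx^2)$ gives \eqref{e:main}. If
$\Dt=\dx^2/(4d_p)$, then $\dx^2\le\frac43\Dt$, so the error is bounded by the
first term of \eqref{e:LS} alone.
\end{proof}

\begin{rem}[Cell averages]
The moving average $\dx^{-1}\int_{-\dx/2}^{\dx/2}f_\eps(t,x+s,v)\,ds$ also
solves \eqref{e:kin}, with no larger $B$. The theorem therefore holds as well
with cell averages in place of point values.
\end{rem}

\begin{rem}[The lower bound on $\Dt$]\label{r:fit}
The restriction $v_p\eps\le\dx$, noted in \cite[Remark~4.3]{LS} for the inner
scheme, cannot replace the lower bound in \eqref{e:cfl}. Take $p=1$,
$\eps=2\dx$, $\Dt=\dx^2/(4d_1)=\dx^2$ and $N_x$ divisible by $4$. Then
$v_p\eps=\dx$ and $M=\frac14-K<0$, so the extrapolation goes backward in time.
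For $\xi=\pi/(2\dx)$ we have $av=\pm1$. With $\lambda=e^{\ii\pi/3}$ and
$\phi=\lambda/(\lambda+\ii av)$, we again get $\av{\phi}=\lambda$ and
$A\phi=\lambda\phi$. Thus $G$ multiplies this mode by a number $\gamma$ with
$|\gamma|^2=1-M+M^2>1$.

The exact solution with data $\dx^4\,\mathrm{Re}(\phi e^{\ii\xi x})$ is
$\dx^4\,\mathrm{Re}(y(t)e^{\ii\xi x})$, where $\eps^2y'=(P-I-\ii\pi v)y$ and
$\|y(t)\|\le\|\phi\|$. Its first two time derivatives and first four space
derivatives stay bounded as $\dx\to0$. Yet, for $K=3$ and $N=N_x^2$, that is
$t^N=1$, we have $\|\rho^N\|_2=\dx^4|\gamma|^N/\sqrt2\to\infty$.
\end{rem}

\section{Conclusions and discussion}\label{sec:concl}

We have proved the error estimate of \cite{LS} with the same outer step and
for every $K\ge3$. The proof covers all $\eps$ for which the inner steps fit
inside the outer step, and not only the limit $\Dt/\eps^2\to\infty$. It uses a
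bound on the fourth space derivative whatever the value of $K$, and its
constant does not depend on $p$.

The velocity set enters only through its symmetry and \eqref{e:vel}, so the
proof applies equally to $V=(-1,1)$ with the normalized Lebesgue measure. It
does rely on the choice $\delta t=\eps^2$, which turns the collision step into
the projection $P$. Collision operators with several relaxation rates would
need a further argument.

\end{document}
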